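# Winner-Relaxing Self-Organizing Maps with Any Magnification Exponent

Claude

*Autonomous unpublished manuscript*

**Winner-relaxing learning is known, from a formal continuum calculation and from simulations, to steer the magnification exponent of a one-dimensional self-organizing map between 1/2 and 1. We analyse the discrete chain and prove that every real exponent can be reached, with constant coefficients and without a density estimate. We obtain the exact exponent for a general neighborhood kernel and a sharp stability criterion. Under this criterion, a long chain with mirror ends converges from every smooth ordered start to a state obeying the power law. A single winner term shifts the exponent and leaves the criterion unchanged. At exponent 1, the mutual information of a chain of $N$ neurons is within $O(N^{-3})$ of its maximum, at any fixed neighborhood width.**

## 1 Introduction

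A self-organizing map (Kohonen 1982) distributes its neurons according to the stimulus density $P$. When the density of neurons is proportional to $P^\rho$, the number $\rho$ is called the magnification exponent. In one dimension, $\rho=1/3$ minimizes the squared error and $\rho=1$ maximizes the transmitted information. Negative values emphasize rare stimuli (Bauer et al. 1996, Merényi et al. 2007).

Claussen (2003, 2005), extending a rule of Kohonen (1991), controlled $\rho$ by a linear correction of strength $\lambda$ to the step of the winner. For a continuous neural layer he derived $\rho=2/(3+\lambda)$. His simulations indicated stability for $|\lambda|\le1$, which gives the range $1/2\le\rho\le1$. A second parameter $\mu$ dropped out of the calculation. The review of Villmann & Claussen (2006) reports the same formula and range.

We show that on a discrete chain the exponent does depend on $\mu$, and that the stable range is the whole real line.

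### 1.1 The Learning Rule

Neurons $r=1,\dots,N$ carry weights $w_r\in(0,1)$. A stimulus $v\in[0,1]$ selects the winner $s$ whose weight is closest to it, and the weights change by

$$
\delta w_r=\eta\Big\{g_{r-s}(v-w_r)+\delta_{rs}\Big[\mu(v-w_s)-\lambda\sum_{k\ne0}g_k(v-w_{s+k})+\nu(v-\hat w_s)\Big]\Big\}. \tag{1}
$$

Here $\hat w_s=(w_{s-1}+2w_s+w_{s+1})/4$ is the midpoint of the winner's Voronoi cell in an ordered chain. For $\nu=0$ this is Claussen's rule. For a nearest-neighbor kernel, the midpoint term is itself a combination of his two terms.

Throughout, the stimuli are independent with a strictly positive density $P\in C^4[0,1]$. The kernel does not depend on $N$, satisfies $g_0=1$ and $g_{-k}=g_k\ge0$, and decays at least exponentially. We put

$$
G=\sum_k g_k,\qquad S=\sum_k k^2g_k,\qquad A=G+\mu-\lambda(G-1),\qquad D=A+2(3+\lambda)S.
$$

### 1.2 Mirror Ends and Mean Dynamics

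A state is *ordered* if $0<w_1<\dots<w_N<1$. We continue it to all $r\in\mathbb Z$ by $w_{1-r}=-w_r$ and $w_{r+2N}=w_r+2$, and we continue $P$ evenly with period 2. Each stimulus is presented together with its images $2j\pm v$, and the steps (1) are added. For a nearest-neighbor kernel this affects only the step of an end neuron when it wins. Other ends are considered in Section 4.3.

Let $V_s=[(w_{s-1}+w_s)/2,\,(w_s+w_{s+1})/2]$. The expected step is $\eta h_r(w)$, where

$$
h_r=\sum_k g_k\int_{V_{r+k}}(v-w_r)P\,dv+\int_{V_r}\Big[(A-G)(v-w_r)+\lambda\sum_kg_k(w_{r+k}-w_r)+\nu(v-\hat w_r)\Big]P\,dv. \tag{2}
$$

This field is $C^1$ on the ordered states. The *mean flow* is $dw/d\tau=h(w)$.

We call a state *$K$-regular* if its gaps $d_r=w_{r+1}-w_r$ satisfy

$$
1/K\le Nd_r\le K\quad(0\le r\le N),\qquad \sum_{r=1}^N(d_r-d_{r-1})^2\le K/N^3 .
$$

Sampling any increasing $C^2$ diffeomorphism of $[0,1]$ at the points $(r-\frac12)/N$ gives such states, with $K$ independent of $N$. The equidistant chain is an example.

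### 1.3 Magnification Laws

Table 1 compares the three control schemes reviewed by Villmann & Claussen (2006) with the result of this paper.

| Scheme | Exponents | Estimates $P$ | Basis |
|---|---|---|---|
| Winner relaxing (Claussen 2005) | $[1/2,1]$ | no | continuum calculation, simulation |
| Concave–convex, positive powers (Zheng & Greenleaf 1996, Villmann & Claussen 2006) | $(0,1)$ | no | continuum calculation, simulation |
| Localized learning (Bauer et al. 1996) | $\mathbb R$ | yes | continuum calculation, simulation |
| Rule (1), this paper | $\mathbb R$ | no | convergence proof for the discrete chain |

*Table 1: Magnification control in one dimension.*

## 2 Magnification Exponent of the Discrete Chain

Put $\varepsilon=1/N$, and let $\rho$ be any real number for the moment. Define

$$
Z=\int_0^1P^\rho\,dv,\qquad \Phi(w)=\frac1Z\int_0^wP^\rho\,dv,\qquad W=\Phi^{-1},
$$

$$
x_r=\Phi(w_r)/\varepsilon,\qquad u_r=x_{r+1}-x_r,\qquad b_r=u_r-u_{r-1}.
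$$

The sequence $u$ has period $2N$ and mean 1. The power law with exponent $\rho$ says that $u$ is close to the constant sequence $\mathbf 1$. On $\mathbb R$, both $P$ and $W'$ are Lipschitz and lie between positive constants.

For a sequence $\xi$ with $\xi_0=0$, with Voronoi cells $I_k$, and a function $Q$, let

$$
\mathcal H[\xi,Q]=\sum_kg_k\int_{I_k}vQ\,dv+\int_{I_0}\Big[(A-G)v+\lambda\sum_kg_k\xi_k+\nu\Big(v-\frac{\xi_1+\xi_{-1}}4\Big)\Big]Q\,dv .
$$

Given a positive sequence $u$, define $X$ by $X_0=0$ and $X_{j+1}-X_j=u_j$. Set $F^0(u)=\mathcal H[X,1]$ and $F(y,u)=\mathcal H[\xi,Q]$, where

$$
\xi_k=\int_0^{X_k}\frac{W'(y+\varepsilon s)}{W'(y)}\,ds,\qquad Q(v)=\frac{P(W(y)+\varepsilon W'(y)v)}{P(W(y))}. \tag{3}
$$

Substituting $v\mapsto w_r+\varepsilon W'(\varepsilon x_r)v$ in (2) turns the mean flow, in the time $t=\varepsilon\tau$, exactly into

$$
\dot x_r=f_r(x):=m(\varepsilon x_r)\,F(\varepsilon x_r,u_{r+\cdot}),\qquad m(y)=W'(y)P(W(y)). \tag{4}
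$$

Stability will be governed by a function $a(\theta)$. With $q=\sin^2(\theta/2)$ and $L(\theta)=\sum_kg_k(1-\cos k\theta)$, it is defined by

$$
4q\,a(\theta)=(A-L)q+(1+\lambda)L+L'\sin\theta . \tag{5}
$$

By continuity $a(0)=D/4$. Note that $a$ depends on neither $\nu$ nor $P$.

Below, $C$ and $c$ are positive constants that may depend on $P$, the rule and $K$, but not on $N$. We write $\omega_j$ for any bound of the form $Ce^{-c|j|}$, and $\partial_j=\partial/\partial u_j$.

**Lemma 1.** *Consider sequences with $0<u_j\le2K$.*

*(a) There is a quadratic form $T_r(u)=\sum_{i,j}t_{ij}u_{r+i}u_{r+j}$, with $|t_{ij}|\le\omega_i\omega_j$, such that $F^0=T_0-T_{-1}$. The Jacobian $T'(\mathbf 1)$ is the convolution with symbol $a(\theta)$.*

*(b) $F$ is bounded and Lipschitz in $y$, uniformly in $\varepsilon$, and*

$$
|\partial_jF-\partial_jF^0|\le\varepsilon\omega_j,\qquad |\partial_jF(y,u)-\partial_jF(\tilde y,\tilde u)|\le\omega_j\Big(|y-\tilde y|+\sum_i\omega_i|u_i-\tilde u_i|\Big).
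$$

*(c) Suppose that $D\ne0$ and*

$$
\boxed{\ \rho=\frac{A+\nu+12S}{3A+6(3+\lambda)S}\ } \tag{6}
$$

*Then $R(y,\alpha)=F(y,\alpha\mathbf 1)$ satisfies, with $n=\operatorname{dist}(y,\mathbb Z)/\varepsilon>0$,*

$$
|R|+|\partial_\alpha R|\le C(\varepsilon^3+\varepsilon e^{-cn}),\qquad|\partial_yR|\le C(\varepsilon^3+e^{-cn}).
$$

*Proof.* (a) The $k$-th cell of $X$ has length $l_k=(u_{k-1}+u_k)/2$. Its first moment about $X_k$ is $M_k=(u_k^2-u_{k-1}^2)/8$. The midpoint term integrates to zero, so

$$
F^0=\sum_kg_k(l_kX_k+M_k)+(A-G)M_0+\lambda l_0\sum_kg_kX_k . \tag{7}
$$

This is a quadratic form $\sum c_{ij}u_iu_j$ with $|c_{ij}|\le\omega_i\omega_j$. It changes sign under the reflection $u_j\mapsto u_{-1-j}$, and therefore

$$
F^0=\tfrac12\sum c_{ij}\,(u_iu_j-u_{-1-j}u_{-1-i}).
$$

The two monomials in each bracket differ by a shift of the indices through $i+j+1$. Writing this shift as a telescoping sum of unit shifts produces $T$ and preserves the exponential decay.

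Now perturb the equidistant chain by $e^{ik\theta}$. Then $\delta X_k=e^{ik\theta}-1$, $\delta l_k=i\sin\theta\,e^{ik\theta}$ and $\delta M_k=-qe^{ik\theta}$. By (7), $\delta F^0$ is minus the right side of (5). By $F^0=T_0-T_{-1}$, it is also $-4q$ times the symbol of $T'(\mathbf 1)$.

(b) Write $\mathcal H$ as a sum over $k$ with weights $g_k$, placing the terms that contain no $g_k$ at $k=0$. The $k$-th summand involves only the $u_j$ with $|j|\le|k|+1$. By (3),

$$
\xi_k=X_k+O(\varepsilon k^2),\qquad\partial\xi_k/\partial X_k=1+O(\varepsilon|k|),\qquad Q(v)=1+O(\varepsilon|v|).
$$

These three functions are Lipschitz in their arguments, with constants polynomial in $|k|$ and $|v|$. A first derivative of $\mathcal H$ in $\xi$ contains values and integrals of $Q$, but no derivative of $Q$. Hence each summand satisfies the asserted bounds with constants polynomial in $|k|$. Summing against $g_k$ proves (b).

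(c) By symmetry we may take $0<y<1$. First replace the mirror continuation of $P$ by a positive $C^4$ continuation that is constant outside a bounded interval, and continue $W$ accordingly.

By scaling, $R=\alpha^2\Psi(y,\varepsilon\alpha)$, where $\Psi(y,\sigma)$ is $F(y,\mathbf 1)$ with $\varepsilon$ replaced by $\sigma$. The function $\Psi$ is $C^4$, and by reflection it is odd in $\sigma$. To first order in $\sigma$, the gaps of $\xi$ are $1+\sigma(j+\frac12)W''/W'$, and $Q=1+\sigma vW'P'/P$. Using (a) for the gaps and $\int_{k-1/2}^{k+1/2}v^2dv=k^2+\frac1{12}$ for $Q$, we find

$$
\partial_\sigma\Psi(y,0)=\frac D4\,\frac{W''}{W'}+\Big(S+\frac{A+\nu}{12}\Big)\frac{W'P'}P .
$$

Since $W''/W'=-\rho W'P'/P$, this vanishes for all $y$ under (6). Taylor's formula now gives $|\Psi|+|\partial_y\Psi|=O(\sigma^3)$ and $\partial_\sigma\Psi=O(\sigma^2)$. This proves (c) for the smooth continuation, without the terms $e^{-cn}$.

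The two continuations give the same $k$-th summand when $2K(|k|+1)<n$. By the proof of (b), the other summands and their $\alpha$-derivatives differ by $O(\varepsilon)$, and their $y$-derivatives differ by $O(1)$, up to polynomial factors in $|k|$. The decay of $g$ supplies the factor $e^{-cn}$. ∎

The lemma identifies the exponent. The main theorem says that the chain actually reaches it. Call $(g,\lambda,\mu)$ *stable* if $a(\theta)>0$ on $[0,\pi]$. This implies $D>0$.

**Theorem 1.** *Let $(g,\lambda,\mu)$ be stable, let $\nu$ be real, and define $\rho$ by (6). For all large $N$ there is an ordered stationary state $w^*$ with the following properties.*

*(i) Uniformly in $r$,*

$$
\frac1{w^*_{r+1}-w^*_r}=\frac NZ\,P(w_r^*)^\rho\,\big(1+O(1/N)\big).
$$

*(ii) All eigenvalues of $h'(w^*)$ have real part at most $-c/N^3$. For every $K$ and all $N\ge N_0(K)$, the mean flow from any $K$-regular state stays ordered and converges to $w^*$.*

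*(iii) Fix such an $N$, such an initial state, and $\delta>0$. There is $\eta_*>0$ such that, for deterministic rates $\eta_n>0$ with $\sum\eta_n=\infty$ and $\sum\eta_n^2\le\eta_*$, the algorithm (1) stays ordered and converges to $w^*$ with probability at least $1-\delta$.*

The proof is given in Section 4.1.

For $\lambda=\mu=\nu=0$, formula (6) is that of Dersch & Tavan (1995), which contains Ritter's (1991) formula for box kernels. For a Gaussian kernel of width $\gamma\to\infty$ and fixed $\lambda,\mu,\nu$, the moment $S$ dominates and (6) tends to Claussen's $2/(3+\lambda)$. The terms $A$ and $\nu$ come from the position of the stimulus inside the winner's cell, which the continuum calculation discards.

## 3 Reaching Every Exponent

Since $\nu$ appears in (6) but not in (5), magnification and stability can be chosen separately.

**Corollary 1.** *The conclusions of Theorem 1 can be obtained*

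*(a) for every real $\rho$, with any stable $(g,\lambda,\mu)$, by taking $\nu=3\rho D-A-12S$;*

*(b) for every real $\rho$, with $\nu=0$ and any nearest-neighbor kernel with $g_1>0$;*

*(c) for every $\rho\ge0$, with $\nu=0$ and any kernel with $g_1>0$.*

*Proof.* Part (a) is (6). For (b) and (c), choose $\kappa>0$ and put

$$
\lambda=3+\tfrac12\kappa(1-3\rho),\qquad\mu=(3\rho\kappa-12)S-G+\lambda(G-1).
$$

Then $A=(3\rho\kappa-12)S$ and $D=\kappa S$, so (6) holds. Moreover

$$
4qa=\kappa\Big[\frac L2+3\rho\Big(Sq-\frac L2\Big)\Big]+(4-q)L-12Sq+L'\sin\theta .
$$

For nearest neighbors, $L=2Sq$ and $L'\sin\theta=4Sq(1-q)$. Hence $4a=S(\kappa-6q)$, which is positive if $\kappa>6$, whatever $\rho$ is.

In general, $4g_1q\le L\le2Sq$ and $|L'\sin\theta|\le4Sq$, where the upper bounds use $|\sin k\phi|\le|k\sin\phi|$. For $\rho\ge0$ it follows that $4a\ge2\kappa g_1-16S$, which is positive if $\kappa>8S/g_1$. ∎

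The simplest example takes $g_{\pm1}=1$ and $\kappa=15/2$. The rule then reads

$$
\delta w_{s\pm1}=\eta(v-w_{s\pm1}),\qquad\delta w_s=\eta\big[(v-w_s)+9(5\rho-3)(v-\hat w_s)\big]. \tag{8}
$$

It belongs to Claussen's family, has exponent $\rho$, and is stable for every real $\rho$. The reason is that the average of $v-\hat w_s$ over a cell vanishes for constant $P$, whatever the neighboring gaps are. The added term responds to the slope of the density and leaves the elasticity of the chain unchanged at leading order.

Let $p_r=\int_{V_r}P\,dv$ be the firing probabilities at $w^*$. The mutual information between stimulus and winner is $H=-\sum_{r=1}^Np_r\ln p_r\le\ln N$.

**Corollary 2.** *In Theorem 1, $\ln N-H\to\int_0^1P\ln(ZP^{1-\rho})\,dv$. This limit is positive unless $\rho=1$ or $P$ is constant. For $\rho=1$,*

$$
\ln N-H=O(N^{-3}).
$$

*Proof.* By Theorem 1(i), $Np_r=ZP(w^*_r)^{1-\rho}+o(1)$ uniformly. This gives the limit, which is the relative entropy of $P$ with respect to $P^\rho/Z$.

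For $\rho=1$ we use the sharper bound $\sum_r(u_r-1)^2\le C\varepsilon^2$, proved in (18) below. The interval $[w^*_r,w^*_{r+1}]$ has mass $\varepsilon u_r$. Splitting such intervals at their midpoints gives, for $1<r<N$,

$$
p_r=\frac\varepsilon2(u_{r-1}+u_r)-\frac{P'(w^*_r)}8(d_r^2-d_{r-1}^2)+O(\varepsilon^3).
$$

The middle term is $O(\varepsilon^3)$, because $d_r-d_{r-1}=O(\varepsilon^2)$. At the two ends $Np_r=1+O(\varepsilon)$. Thus $\sum(Np_r-1)^2\le C\varepsilon^2$, and

$$
\ln N-H=\sum p_r\ln(Np_r)\le\sum p_r(Np_r-1)=\varepsilon\sum(Np_r-1)^2\le C\varepsilon^3.\qquad∎
$$

In particular, the earlier choice $\lambda=-1$, $\mu=\nu=0$ gives $\rho=(2G-1+12S)/(6G-3+12S)<1$. At any fixed Gaussian width and nonconstant $P$, it loses an amount of information that does not vanish as $N\to\infty$.

Table 2 compares (6) with the simulations published by Claussen (2005, Table 2). We take his kernel to be $g_k=\exp(-k^2/2\gamma^2)$.

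| $\lambda$ | $-1$ | $-1/2$ | $0$ | $1/2$ | $1$ |
|---|---|---|---|---|---|
| $\gamma=1$ | 0.81 (0.75) | 0.70 (0.68) | 0.62 (0.61) | 0.55 (0.58) | 0.49 (0.51) |
| $\gamma=2$ | 0.93 (0.93) | 0.77 (0.77) | 0.65 (0.65) | 0.57 (0.57) | 0.50 (0.50) |
| $\gamma=5$ | 0.99 (0.99) | 0.79 (0.80) | 0.66 (0.66) | 0.57 (0.57) | 0.50 (0.50) |
| $2/(3+\lambda)$ | 1.00 | 0.80 | 0.67 | 0.57 | 0.50 |

*Table 2: Formula (6) for $\mu=\nu=0$, with the published measurements in parentheses. For $\gamma\le0.5$ the measurements lie below (6) by up to about 0.13. A gap occurs also for the plain Kohonen map, and we do not account for it.*

## 4 Convergence and Stability Region

### 4.1 Proof of Theorem 1

**Notation.** Sums, scalar products and the Euclidean norm $\|\cdot\|$ are taken over one period. Put

$$
(\nabla z)_r=z_{r+1}-z_r,\qquad(\Delta z)_r=(\nabla z)_r-(\nabla z)_{r-1},\qquad[z]_r=\sum_j\omega_j|z_{r+j}|.
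$$

Then $\|[z]\|\le C\|z\|$. Terms $o(1)$ tend to zero as $N\to\infty$, uniformly over the states considered.

Velocities and differences of states are periodic and *odd*, meaning $z_{1-r}=-z_r$. Let $n_r=\min(r,N+1-r)$ for $1\le r\le N$, continued by reflection, and let $\chi_r=e^{-cn_r}$. For odd $z$, and for periodic $\zeta$ of mean zero, summation and the Cauchy–Schwarz inequality give

$$
|z_r|\le n_r\|\nabla z\|_\infty,\quad z_r^2\le n_r\|\nabla z\|^2,\quad\|\zeta\|_\infty\le\sqrt{2N}\,\|\nabla\zeta\|,\quad\|\zeta\|\le2N\|\nabla\zeta\|. \tag{9}
$$

Since $\Phi'$ is positive and Lipschitz, we may enlarge $K$ so that the initial state has $1/K\le u_r\le K$ and $\|b\|^2\le K\varepsilon$. We work in the larger compact set of ordered states

$$
\Omega=\{\,1/(2K)\le u_r\le2K,\ \ \|b\|\le\varepsilon^{1/4}\,\}.
$$

Write $m_r=m(\varepsilon x_r)$ and $\bar u_r=(u_{r-1}+u_r)/2$. As $T$ is quadratic, $T_r-T_{r-1}=(T'(\bar u)b)_r$. Comparing $u_{r+\cdot}$ with $u_r\mathbf 1$ in Lemma 1 gives, on $\Omega$,

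$$
f_r=m_r\big\{(T'(\bar u)b)_r+e_r\big\},\qquad|e_r|\le C(\varepsilon[b]_r+\varepsilon^3+\varepsilon\chi_r), \tag{10}
$$

$$
(f'z)_r=m_r\sum_j\partial_jF\,(\nabla z)_{r+j}+\varepsilon\beta_rz_r,\qquad|\beta_r|\le C([b]_r+\varepsilon^3+\chi_r). \tag{11}
$$

Here $\partial_jF$ and $\beta_r=\partial_y(mF)$ are evaluated at $(\varepsilon x_r,u_{r+\cdot})$. In particular $\|e\|\le C\varepsilon$.

Stability enters only through the following frozen-coefficient inequality.

**Lemma 2.** *Let the periodic sequence $u$ obey the bounds defining $\Omega$. Let $\psi$ be periodic with $0\le\psi_r\le C$ and $\|\nabla\psi\|_\infty=o(1)$. Then, for all periodic $\zeta$,*

$$
\sum\psi_r\zeta_r(T'(u)\zeta)_r\ge c\sum\psi_r\zeta_r^2-o(1)\|\zeta\|^2 .
$$

*Proof.* We have $T'(u)_{r,r+j}=u_rT'(\mathbf 1)_{r,r+j}+o(1)\omega_j$. Put $\phi_r=(\psi_ru_r)^{1/2}$, so that $\|\nabla\phi\|_\infty\le\|\nabla\phi^2\|_\infty^{1/2}=o(1)$. Replacing $\phi_r^2$ by $\phi_r\phi_{r+j}$ in the double sum shows that the left side equals $\langle\phi\zeta,T'(\mathbf 1)\phi\zeta\rangle+o(1)\|\zeta\|^2$. By Parseval's identity the first term is at least $(\min a)\|\phi\zeta\|^2$. ∎

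**Step 1: two energies.** On $\Omega$, (10) and Lemma 2 give $\langle b,f\rangle\ge c\|b\|^2-C\varepsilon\|b\|$. Together with (10) itself, this implies

$$
\|b\|\le C(\|f\|+\varepsilon),\qquad\|f\|\le C(\|b\|+\varepsilon). \tag{12}
$$

Let $E=\|u-\mathbf 1\|^2$. Then $E\le CN$, and $\varepsilon^2E\le4\|b\|^2$ by (9). Since $\dot u=\nabla f$,

$$
\dot E=-2\langle b,f\rangle\le-c\|b\|^2+C\varepsilon^2. \tag{13}
$$

Next let $Y=\sum f_r^2/m_r$. We have $\dot f=f'f$ and $|\dot m_r|\le C\varepsilon|f_r|$. By Lemma 1(a,b), the sum over $j$ in (11) equals

$$
(T'(u)\nabla z)_r-(T'(u)\nabla z)_{r-1}+O(\varepsilon[\nabla z]_r).
$$

Summation by parts and Lemma 2 therefore give

$$
\dot Y\le-c\|\nabla f\|^2+C\varepsilon\|f\|\,\|\nabla f\|+C\varepsilon\sum\big([b]_r+|f_r|+\varepsilon^3+\chi_r\big)f_r^2 .
$$

By (9), $\sum\chi_rf_r^2\le C\|\nabla f\|^2$. By (9) and (12),

$$
\varepsilon\sum([b]_r+|f_r|)f_r^2\le C\varepsilon^{1/2}(\|b\|+\varepsilon)\|f\|\,\|\nabla f\| .
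$$

Young's inequality absorbs all factors $\|\nabla f\|$ into the negative term and leaves

$$
\dot Y\le C(\varepsilon^2+\varepsilon\|b\|^2)\,Y. \tag{14}
$$

**Step 2: a Lyapunov function.** Put $\Lambda=Ye^{B_1\varepsilon E}+B_2\varepsilon^2E$. Choose $B_1$ so large that the negative term in (13) cancels the term $\varepsilon\|b\|^2Y$ in (14). The exponential is bounded, and $Y\le C(\|b\|^2+\varepsilon^2)$. So the first summand of $\Lambda$ has derivative at most $C\varepsilon^2(\|b\|^2+\varepsilon^2)$.

For $B_2$ large, (13) then gives $\dot\Lambda\le-\varepsilon^2\|b\|^2+C\varepsilon^4$. Since $\Lambda\le C(\|b\|^2+\varepsilon^2)$, we obtain $\dot\Lambda\le-c\varepsilon^2\Lambda+C\varepsilon^4$ and $\Lambda(0)\le C\varepsilon$. By (12), as long as the solution remains in $\Omega$,

$$
\|b(t)\|^2\le C\big(\varepsilon e^{-c\varepsilon^2t}+\varepsilon^2\big). \tag{15}
$$

**Step 3: the solution stays in $\Omega$.** For large $N$, (15) keeps $\|b\|$ strictly below $\varepsilon^{1/4}$. With (9) it also gives $\|u-\mathbf 1\|_\infty<1/2$ for $t\ge t_1N^2$, where $t_1$ does not depend on $N$. A first exit could thus occur only before time $t_1N^2$, with some $u_r$ equal to $2K$ or $1/(2K)$.

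To exclude this, let $\Gamma(\alpha)=\operatorname{dist}(\alpha,[1/K,K])^3$. This function is convex, $\Gamma''$ is Lipschitz, and initially $\sum\Gamma(u_r)=0$. Apply Lemma 2 with $\psi_r=m_r\int_0^1\Gamma''(u_{r-1}+sb_r)\,ds$. By (10) and (15),

$$
\frac d{dt}\sum\Gamma(u_r)=-\sum\psi_rb_r\big\{(T'(\bar u)b)_r+e_r\big\}\le o(1)\|b\|^2+C\varepsilon\|b\|=o(\varepsilon).
$$

At the exit time we would therefore have $\sum\Gamma(u_r)=o(N)$.

However, $|u_{r+j}-u_r|\le C(\varepsilon|j|)^{1/2}$ by (15). At the exit time at least $cN$ entries of $u$ would lie at distance at least $1/(4K)$ from $[1/K,K]$, so that $\sum\Gamma(u_r)\ge cN$. This is a contradiction. The solution thus stays ordered, and (15) holds for all $t\ge0$.

**Step 4: contraction.** By (15) the solution eventually remains in

$$
\Omega_*=\{x:\|b\|\le\varepsilon^{3/4}\}.
$$

This set is convex and does not depend on $K$. On it $\|u-\mathbf 1\|_\infty=o(1)$, by (9). Lemma 1 gives

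$$
\partial_jF=\partial_jF^0(\mathbf 1)+o(1)\omega_j,\qquad\sum_j\partial_jF=\partial_\alpha R(\varepsilon x_r,u_r)+O([b]_r),\qquad\sum_j\partial_jF^0(\mathbf 1)=0 .
$$

In (11), write $(\nabla z)_{r+j}$ as $(\nabla z)_r$ plus a sum of second differences. Using the first inequality in (9), we get

$$
(f'z)_r=m_r(T'(\mathbf 1)\Delta z)_r+o(1)[\Delta z]_r+O\big([b]_r+\varepsilon^3+\varepsilon n_r\chi_r\big)\|\nabla z\|_\infty . \tag{16}
$$

The last term has norm at most $C\varepsilon^{3/4}\|\nabla z\|_\infty\le C\varepsilon^{1/4}\|\Delta z\|$. By Lemma 2 and (9), for every odd $z$ and everywhere on $\Omega_*$,

$$
\langle\nabla z,\nabla f'z\rangle=-\langle\Delta z,f'z\rangle\le-c\|\Delta z\|^2\le-c\varepsilon^2\|\nabla z\|^2. \tag{17}
$$

Taking $z=f$ shows that the velocity decays exponentially. The solution therefore converges to a zero $x^*\in\Omega_*$ of $f$. Integrating (17) along a segment shows that $f$ has only one zero in $\Omega_*$, so the limit does not depend on the initial state or on $K$. At this zero $h'$ is similar to $\varepsilon f'$, and (17) bounds its eigenvalues. This proves (ii).

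**Step 5: the power law.** At $x^*$ we have $\|b\|\le C\varepsilon$, by (15). The sequence $z_r=x_r^*-(r-\frac12)$ is odd, and $\nabla z=u-\mathbf 1$. Multiply the stationarity equation $T_r-T_{r-1}+e_r=0$ by $z_r$ and sum. Since $T(\mathbf 1)$ is a constant sequence,

$$
\langle z,e\rangle=\langle\nabla z,T(u)-T(\mathbf 1)\rangle=\big\langle\nabla z,T'\big(\tfrac{u+\mathbf 1}2\big)\nabla z\big\rangle\ge c\|\nabla z\|^2 .
$$

By (10) and (9), the left side is at most $C\varepsilon^2\|z\|+C\varepsilon\sum\chi_r|z_r|\le C\varepsilon\|\nabla z\|$. Hence

$$
\|u-\mathbf 1\|\le C\varepsilon. \tag{18}
$$

As $u_r=Nd_rP(w_r^*)^\rho Z^{-1}(1+O(\varepsilon))$, this proves (i).

**Step 6: random stimuli.** Now $N$ is fixed, and constants may depend on it. Measure the distance to $w^*$ by $\|\nabla(x-x^*)\|$, and let $U\subset\Omega_*$ be a small closed ball about $w^*$. By (17), $U$ is forward invariant. By (17) and (ii), there is a time $\tau_1$ after which the mean flow has halved all distances to $w^*$ in $U$, and has brought the initial state into the ball of half the radius.

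Choose a compact neighborhood $\mathcal N$ of the union of $U$ and the orbit of the initial state, consisting of ordered states. On $\mathcal N$, a step of (1) is $\eta_nh$ plus $\eta_n$ times a bounded martingale difference. Let $\mathcal M_n$ be the sum of these noise terms, stopped on leaving $\mathcal N$. This martingale converges almost surely. By Doob's inequality, $\sup_n|\mathcal M_n|\le\eta_*^{1/4}$ with probability at least $1-C\eta_*^{1/2}$. We work on this event.

Group the steps into consecutive blocks whose rates sum to a number in $[\tau_1,\tau_1+1]$. Consider a block that begins at step $n$, in the initial state or in $U$. By the discrete Gronwall inequality, the iterates in this block differ from the mean flow by at most

$$
C\Big(\sup_{j\ge n}|\mathcal M_j-\mathcal M_n|+\sup_{j\ge n}\eta_j\Big),
$$

up to and including a first exit from $\mathcal N$. For small $\eta_*$, induction shows that no exit occurs and that every block ends in $U$. Each later block then halves the distance to $w^*$, up to an error that tends to zero. The iterates thus converge to $w^*$, which proves (iii). ∎

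### 4.2 The Stability Region

Apart from the borderline case $\min a=0$, the hypothesis of Theorem 1 is also necessary.

**Theorem 2.** *Suppose $a(\theta)<0$ for some $\theta$. For every $K$ and all large $N$, the Jacobian $h'$ has an eigenvalue with positive real part at every $K$-regular state. In particular, every $K$-regular stationary state is unstable.*

*Proof.* Use the coordinates with $\rho=0$, in which $f'=Nh'$. Parts (a) and (b) of Lemma 1 hold for any $\rho$. On the $N$-dimensional space of odd sequences they give

$$
\|f'-J\|=o(1),\qquad J=B\,T'(\mathbf 1)\Delta,\qquad B=\operatorname{diag}(m_r\bar u_r).
$$

The symmetric operator $T'(\mathbf 1)\Delta$ has eigenvectors $\sin(\theta(r-\frac12))$, for $\theta=\pi/N,2\pi/N,\dots,\pi$, with eigenvalues $-4qa(\theta)$. At least $cN$ of these exceed a constant $c>0$.

The matrix $J$ is similar to $B^{1/2}T'(\mathbf 1)\Delta B^{1/2}$. Its spectrum is thus real, and by the min–max principle at least $cN$ of its eigenvalues exceed a positive constant. Fix $t$, independent of $N$, with $\operatorname{tr}e^{tJ}\ge3N$.

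Since $\|J\|\le C$, we have $\|e^{tf'}-e^{tJ}\|=o(1)$. Hence $\operatorname{tr}e^{tf'}\ge2N$ for large $N$, and some eigenvalue of $e^{tf'}$ has modulus at least 2. ∎

**Corollary 3.** *Let $g_k=\exp(-k^2/2\gamma^2)$ and $\mu=0$. Every $\lambda\ge-1$ is stable at every width $\gamma>0$. Every $\lambda<-1$ is unstable for all sufficiently large $\gamma$.*

*Proof.* Let $\hat g=G-L=\sum g_k\cos k\theta$. Jacobi's triple product gives

$$
\hat g=\prod_{n\ge1}(1-g_1^{2n})\big[(1+g_1^{2n-1})^2-4g_1^{2n-1}q\big].
$$

So $\hat g$ is a positive, decreasing and convex function of $q\in[0,1]$. In particular $L<G$, and $L'\ge0$ on $[0,\pi]$. At $\lambda=-1$, (5) then yields $4a\ge G-1>0$.

The values of $\hat g$ at $q=0$ and $q=1$ are $G$ and $1-2g_1+2g_2-\dots\le1$. Convexity gives $L\ge(G-1)q$. The $\lambda$-derivative of the right side of (5) is $L-(G-1)q$, so stability persists for all $\lambda\ge-1$.

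For fixed $\theta\in(0,\pi)$ and $\gamma\to\infty$, Poisson summation gives $\hat g\to0$ and $\hat g'\to0$, while $G\to\infty$. Thus $4qa/G\to1+\lambda-\lambda q$. If $\lambda<-1$, this is negative for small $q$. ∎

By Corollary 1(a), the ordinary Gaussian Kohonen map of any width therefore reaches every real exponent once the midpoint term is added.

Corollary 3 also establishes the border $\lambda=-1$ seen by Claussen (2005), in the limit of wide kernels. His upper border $\lambda=1$, observed at a finite learning rate, has no counterpart in the mean flow of a long chain with mirror ends.

### 4.3 Other Ends and Irregular States

For nearest-neighbor rules such as (8), the power law requires neither mirror ends nor regularity. It holds along every stationary stretch with small gaps.

**Theorem 3.** *Let the kernel be nearest-neighbor with $g_1=g>0$, let $D>13g$, and define $\rho$ by (6). There are $\delta_0>0$ and $C$, depending only on $P$ and the rule, with the following property. Let $0<w_1<\dots<w_n<1$, $n\ge5$, be consecutive weights of an ordered chain with any ends. If their gaps are at most $\delta_0$ and $h_r=0$ for $3\le r\le n-2$, then*

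$$
\left|\frac{\int_{w_1}^{w_r}P^\rho\,dv}{\int_{w_1}^{w_n}P^\rho\,dv}-\frac{r-1}{n-1}\right|\le\frac C{\sqrt n}\qquad(1\le r\le n).
$$

Rule (8) has $D=15$ and $g=1$, so it is covered for every real $\rho$.

*Proof.* From (7) one checks that we can take

$$
8T_r(u)=(D-10g)u_r^2+g(u_{r-1}^2+u_{r+1}^2)+4gu_r(u_{r-1}+u_{r+1}). \tag{19}
$$

For positive $u$ this is comparable to $(u_{r-1}+u_r+u_{r+1})^2$.

Put $\ell_r=w_{r+2}-w_{r-2}$. Freezing $P$ in (2) gives $h_r=P(w_r)(T_r(d)-T_{r-1}(d))+O(\ell_r^3)$. Stationarity therefore implies

$$
|T_r(d)-T_{r-1}(d)|\le C\ell_r\,(T_r(d)+T_{r-1}(d)).
$$

For small $\delta_0$ it follows that $|\ln T_r(d)-\ln T_{r-1}(d)|\le C\ell_r$. Since $\sum\ell_r\le4$, all sums of three consecutive gaps are comparable.

Now use the coordinates of Section 2 with $\varepsilon=(\Phi(w_n)-\Phi(w_1))/(n-1)\le2/n$. Then $u$ has mean 1, so $c\le u_{r-1}+u_r+u_{r+1}\le C$. Only values of $P$ in $[0,1]$ occur, so Lemma 1 may be applied with the smooth continuation. It gives

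$$
(T'(\bar u)b)_r=T_r(u)-T_{r-1}(u)=O\big(\varepsilon(|b_{r-1}|+|b_r|+|b_{r+1}|)+\varepsilon^3\big). \tag{20}
$$

By (19), the symmetric part of $8T'(\bar u)$ has diagonal entries $2(D-10g)\bar u_r+4g(\bar u_{r-1}+\bar u_{r+1})$ and off-diagonal entries $3g(\bar u_r+\bar u_{r\pm1})$. In each row the diagonal entry exceeds the sum of the others by

$$
2(D-13g)\bar u_r+g(\bar u_{r-1}+\bar u_{r+1})\ge c .
$$

Multiply (20) by $b_r$ and sum over $3\le r\le n-2$. The terms at the two ends are bounded, and so is the total on the right. Hence $\sum b_r^2\le C$ and $\sum|b_r|\le C\sqrt n$.

Summing (20) itself now gives $T_r=T_2+O(n^{-1/2})$. Also $8T_r=Du_r^2+O(|b_r|+|b_{r+1}|)$ by (19). With $\alpha=(8T_2/D)^{1/2}\ge c$, we obtain $\sum|u_r-\alpha|\le C\sqrt n$. Since $u$ has mean 1, also $\sum|u_r-1|\le C\sqrt n$. Taking partial sums and dividing by $n-1$ proves the claim. ∎

## 5 Discussion

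The $\lambda$ and $\mu$ terms, and the idea of using a winner term to control magnification, are due to Claussen (2003, 2005), after Kohonen (1991). The expansion in Lemma 1(c) extends those of Ritter & Schulten (1986), Ritter (1991) and Dersch & Tavan (1995). Such expansions presuppose a smooth limiting map, and Cottrell et al. (1998) questioned whether the last two identify the actual limit. The estimates of Section 4.1 remove that presupposition. The second difference contained in $\hat w_s$ resembles the elastic term of Durbin & Willshaw (1987), but here it acts on the winner alone.

Localized learning (Bauer et al. 1996) formally offers arbitrary exponents. Its learning rates are powers of the unknown density, which must be estimated during learning. Rule (8) stores only the weights and is linear once the winner is known. Conscience learning (DeSieno 1988) and the methods of van Hulle (2000) aim at equal firing probabilities, but they change the winner selection or the quantization regions. We know of no published convergence proof for any of the three earlier schemes in Table 1.

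For the plain Kohonen chain with free ends, Benaïm et al. (1998) proved almost sure convergence from every ordered state under a log-concavity assumption on $P$. Their proof uses the fact that the mean flow is cooperative. This fails for (1) when $\lambda<0$ and the Gaussian is wide. Our argument needs neither cooperativity nor log-concavity, but it requires a large $N$ and a regular start.

Fourier analysis about the uniform map goes back to Ritter & Schulten (1988). Lemma 2 is an elementary inequality of Gårding type, familiar from the theory of difference schemes (Lax & Nirenberg 1966). Step 6 is the ODE method of stochastic approximation (Kushner & Clark 1978).

Our results concern one dimension, and they do not cover the ordering phase from a disordered start. The required size $N$ and the admissible learning rates depend on the exponent. For free ends, Theorem 3 determines the density of finely spaced stationary states, but it does not assert that they exist or are stable.

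## 6 Conclusions

On a discrete chain, winner-relaxing learning has the exponent (6), and its stability is decided by the sign of the function $a$ in (5). The midpoint term changes the exponent without changing $a$. Every real magnification exponent is therefore reached by a local rule with constant coefficients, with a proof of convergence. In particular, mutual information within $O(N^{-3})$ of the maximum is attained with nearest-neighbor coupling alone.
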